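\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}[lemma]{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\supp}{\operatorname{supp}}

\title[A short proof for $C^{1+\mathrm{Dini}}$ SRB measures]{A Short Proof of the Entropy Characterization of SRB Measures for $C^{1+\mathrm{Dini}}$ Diffeomorphisms}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider an ergodic measure of a $C^{1+\mathrm{Dini}}$ diffeomorphism whose support carries a dominated splitting, with positive Lyapunov exponents on the dominating bundle. It was recently shown that such a measure satisfies the partial Pesin entropy formula exactly when its conditional measures on the corresponding unstable manifolds are absolutely continuous. We give a short proof of this theorem. A discrete Gronwall inequality for exterior powers gives a one-sided volume bound, and recurrence of Birkhoff sums turns this bound into absolute continuity. The proof needs no regularity of the unstable manifolds beyond $C^1$, and no candidate densities.
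\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A diffeomorphism need not preserve any measure that is absolutely continuous with respect to volume. Sinai--Ruelle--Bowen (SRB) measures are the usual substitute: only their conditional measures on unstable manifolds are required to be absolutely continuous. They were first found on uniformly hyperbolic attractors, where they describe the statistics of Lebesgue-almost every orbit in the basin \cite{Sinai,BR,Ruelle76}. Pesin theory extends the notion to nonuniformly hyperbolic systems \cite{BP}.

SRB measures can be recognized from their entropy. The entropy of an ergodic measure never exceeds the sum of its positive Lyapunov exponents \cite{Ruelle78}, and the case of equality is called the Pesin entropy formula \cite{Pesin}. For $C^2$ diffeomorphisms, Ledrappier and Strelcyn \cite{LS} showed that SRB measures satisfy this formula. The converse is due to Ledrappier \cite{Led} for hyperbolic measures and to Ledrappier and Young \cite{LY} in general.

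The converse depends on distortion estimates, which are not available for general $C^1$ maps. For expanding maps it has long been known that Dini continuity can replace H\"older continuity in such estimates; see, for instance, \cite{FJ}. The recent paper \cite{Dini} establishes the entropy characterization for $C^{1+\mathrm{Dini}}$ diffeomorphisms with a dominated splitting. It also gives applications to partially hyperbolic attractors, $C^1$ counterexamples, and further references on Dini regularity. Our purpose is to give a simpler proof of its main theorem.

\subsection{The main theorem}

Throughout, $f$ is a $C^1$ diffeomorphism of a closed smooth Riemannian manifold $M$, and $\mu$ is an ergodic invariant probability measure. Its Lyapunov exponents, repeated according to multiplicity, are $\lambda_1\geqslant\dots\geqslant\lambda_{\dim M}$. Given a $Df$-invariant splitting $T_{\supp\mu}M=E\oplus F$, we say that $F$ \emph{dominates} $E$ if, for some $C\geqslant1$ and $\tau\in(0,1)$,
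\begin{equation}\label{eq:dom}
 \|Df^n|_{E(x)}\|\,\|(Df^n|_{F(x)})^{-1}\|\leqslant C\tau^n
 \qquad(x\in\supp\mu,\ n\geqslant1).
\end{equation}
Such a splitting is continuous \cite[Appendix~B]{BDV}. With $k=\dim F$, the exponents on $F$ are $\lambda_1,\dots,\lambda_k$. If $\lambda_k>0$, then for $\mu$-almost every $x$ the set
\begin{equation}\label{eq:W}
 W^k(x)=\Bigl\{y\in M:\ \limsup_{n\to\infty}\frac1n\log d(f^{-n}x,f^{-n}y)\leqslant-\lambda_k\Bigr\}
\end{equation}
is a $k$-dimensional immersed $C^1$ manifold \cite{ABC}, which we call the leaf of $x$.

We call a measurable partition $\xi$ \emph{subordinate} to $W^k$ when $\xi(x)$ is a neighborhood of $x$ in its leaf for almost every $x$. We call it \emph{increasing} when $(f^{-1}\xi)(x)\subset\xi(x)$ for almost every $x$. All increasing subordinate partitions give the same value of $H_\mu(\xi\mid f\xi)$, and this value is the \emph{partial entropy} $h^k_\mu(f)$; see \cite[Lemma~3.1.2]{LY} and \cite{Tong}.

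\begin{maintheorem}[\cite{Dini}]\label{thm:main}
Let $f\in\mathrm{Diff}^{1+\mathrm{Dini}}(M)$ preserve an ergodic probability measure $\mu$. Assume that $T_{\supp\mu}M=E\oplus F$, where $F$ dominates $E$ and has dimension $k$, and that $\lambda_k>0$. The following are equivalent:
\begin{enumerate}
\item[(a)] $h^k_\mu(f)=\lambda_1+\dots+\lambda_k$;
\item[(b)] the conditional measures of $\mu$ on $W^k$ are absolutely continuous with respect to the Riemannian volume of the leaves.
\end{enumerate}
\end{maintheorem}

The implication (b)$\Rightarrow$(a) holds for $C^1$ maps \cite{WWZ}. We include a short proof of it, by the argument of \cite{LS}. The substance of the theorem is (a)$\Rightarrow$(b).

\subsection{The proof and its relation to earlier work}

To our knowledge, the only earlier proof of (a)$\Rightarrow$(b) is that of \cite{Dini}. It follows \cite{Led} and \cite[Section~6]{LY}: an infinite product of ratios of leafwise Jacobians defines candidate densities, and Jensen's inequality identifies them with the conditional measures. To make the product converge, \cite{Dini} proves that the tangent planes of the leaves are Dini continuous. This is the longest part of that paper. It uses an adapted metric, truncated charts, plaque families, moduli of continuity under the graph transform, and tempered radii.

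Our proof avoids both the tangent planes and the candidate densities. It rests on two observations.

First, the Jacobian of $f^n$ on \emph{any} $k$-plane is at most $\|\wedge^kDf^n\|$. By domination, this norm is comparable on $\supp\mu$ to the Jacobian on $F$. By Gronwall's inequality and the Dini condition, the upper bound persists along exponentially close orbits. This bounds from below the volume of preimages of pieces of leaves.

Second, this one-sided bound is enough. Condition (a) says that the logarithm of the Jacobian on $F$, minus the information function of $\xi$, has mean zero. Its Birkhoff sums therefore stay bounded above along a subsequence. At those times the conditional measure of an atom of $f^{-n}\xi$ is at most a constant times its volume, and a covering argument gives (b).

The individual tools are classical, and our contribution is their combination. Stability of matrix products under summable perturbations is a standard fact about linear difference equations; see \cite{GLS} for a recent use in smooth dynamics. Comparing derivatives through a Euclidean embedding is familiar from Brin's proof of the H\"older continuity of invariant distributions \cite[Section~5.3]{BP}. Corollary~\ref{cor:volume} is a leafwise, one-sided relative of the volume lemma of Bowen and Ruelle \cite{BR}. Lemma~\ref{lem:rec} is a form of the recurrence theorems of Kesten \cite{Kesten} and Atkinson \cite{Atkinson}. We prove each of these in the form needed. Beyond textbook results, we import only the $C^1$ construction of the leaves and of the partition $\xi$, on which the statement of the theorem already depends (Proposition~\ref{prop:C1}).

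Section~\ref{sec:dini} expresses the Dini condition in terms of matrices. Section~\ref{sec:geom} proves the volume bound, and Section~\ref{sec:proof} proves the theorem.

\section{Dini continuity}\label{sec:dini}

\subsection{Dini moduli}

\begin{definition}
A \emph{Dini modulus} is a continuous non-decreasing function $\omega\colon[0,\infty)\to[0,\infty)$ with $\int_0^1\omega(r)\,dr/r<\infty$. A map $\phi$ between metric spaces is \emph{Dini continuous} if $d(\phi(x),\phi(y))\leqslant\omega(d(x,y))$ for some Dini modulus $\omega$ and all $x,y$. We write $f\in\mathrm{Diff}^{1+\mathrm{Dini}}(M)$ if, near each point, the matrix of $Df$ in smooth orthonormal frames is Dini continuous.
\end{definition}

In \cite{Dini} the moduli are also concave, which we do not need. For $\ell>0$ and $\theta\in(0,1)$, monotonicity of $\omega$ on the intervals $[\ell\theta^j,\ell\theta^{j-1}]$ gives
\begin{equation}\label{eq:sum}
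 \sum_{j\geqslant1}\omega(\ell\theta^j)\leqslant\frac1{\log(1/\theta)}\int_0^\ell\frac{\omega(r)}r\,dr<\infty.
\end{equation}

\subsection{Exterior powers of the derivative}

The hypotheses and the conclusions of Main Theorem~\ref{thm:main} do not depend on the Riemannian metric. We therefore embed $M$ smoothly in some $\mathbb R^q$ and use the induced metric from now on. Let $\pi_x\colon\mathbb R^q\to T_xM$ be the orthogonal projection. Define endomorphisms of the fixed Euclidean space $\wedge^k\mathbb R^q$ by
\[
 A(x)=\wedge^k(Df_x\,\pi_x),\qquad A_n(x)=A(f^{n-1}x)\cdots A(x),\qquad A_0(x)=\mathrm{Id}.
\]
For $n\geqslant1$ we have $A_n(x)=\wedge^k(Df^n_x\,\pi_x)$, so $\|A_n(x)\|$ is the product of the $k$ largest singular values of $Df^n_x$. In particular,
\begin{equation}\label{eq:plane}
 \bigl|\det(Df^n_x|_P)\bigr|\leqslant\|A_n(x)\|\qquad\text{for every $k$-plane }P\subset T_xM.
\end{equation}

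\begin{lemma}\label{lem:A}
If $f\in\mathrm{Diff}^{1+\mathrm{Dini}}(M)$, there is a Dini modulus $\omega$ such that $\|A(x)-A(y)\|\leqslant\omega(d(x,y))$ for all $x,y\in M$.
\end{lemma}

\begin{proof}
Locally $Df_x\,\pi_x=e'(fx)\,\Phi(x)\,e(x)^{T}$, where the columns of $e$ and $e'$ are smooth orthonormal frames and $\Phi$ is the matrix of $Df$ in these frames. The outer factors are Lipschitz, hence Dini continuous. Sums and products of bounded Dini continuous functions are Dini continuous, so $A$ is locally Dini continuous. Take a finite cover, add the local moduli, and add a large multiple of $r$ to account for pairs of points farther apart than a Lebesgue number of the cover.
\end{proof}

\section{Geometric estimates}\label{sec:geom}

This section contains the only use of the Dini condition. From now on the hypotheses of Main Theorem~\ref{thm:main} are in force, and $\omega$ is the modulus of Lemma~\ref{lem:A}. For $x\in\supp\mu$, put
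\[
 J_n(x)=\bigl|\det(Df^n|_{F(x)})\bigr|,\qquad J=J_1.
\]
The function $J$ is continuous and positive, and $J_n(x)=\prod_{i=0}^{n-1}J(f^ix)$.

\subsection{An upper bound for Jacobians}

\begin{lemma}\label{lem:dom}
There is $C_0\geqslant1$ such that $\|A_n(x)\|\leqslant C_0J_n(x)$ for all $x\in\supp\mu$ and $n\geqslant0$.
\end{lemma}

\begin{proof}
Give $T_{\supp\mu}M$ the inner product that agrees with the original one on $E$ and on $F$ and makes them orthogonal. By continuity of the splitting, the two norms are uniformly equivalent. In the new norm, the singular values of $Df^n_x$ are those on $F$, say $\sigma_1\geqslant\dots\geqslant\sigma_k$, together with those on $E$. By \eqref{eq:dom}, the latter are at most $C\sigma_k$. So the product of the $k$ largest is at most $C^k\sigma_1\cdots\sigma_k=C^kJ_n(x)$.
\end{proof}

The next estimate extends this bound to arbitrary points of $M$.

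\begin{proposition}\label{prop:gronwall}
Let $C_1=C_0/\min J$. For all $x\in\supp\mu$, $y\in M$ and $n\geqslant0$,
\[
 \|A_n(y)\|\leqslant C_0\,J_n(x)\exp\Bigl(C_1\sum_{i=0}^{n-1}\omega\bigl(d(f^ix,f^iy)\bigr)\Bigr).
\]
\end{proposition}

\begin{proof}
Telescoping the products $A_{n-i}(f^ix)A_i(y)$, $0\leqslant i\leqslant n$, gives
\[
 A_n(y)=A_n(x)+\sum_{i=0}^{n-1}A_{n-i-1}(f^{i+1}x)\bigl[A(f^iy)-A(f^ix)\bigr]A_i(y).
\]
Set $a_i=\|A_i(y)\|/J_i(x)$ and $\varepsilon_i=C_1\,\omega(d(f^ix,f^iy))$. Take norms and divide by
\[
 J_n(x)=J_{n-i-1}(f^{i+1}x)\,J(f^ix)\,J_i(x).
\]
Lemmas~\ref{lem:A} and~\ref{lem:dom} give $a_n\leqslant C_0+\sum_{i<n}\varepsilon_ia_i$ for every $n\geqslant0$. By induction,
\[
 a_n\leqslant C_0\prod_{i<n}(1+\varepsilon_i)\leqslant C_0\exp\sum_{i<n}\varepsilon_i.\qedhere
\]
\end{proof}

\subsection{A lower bound for leafwise volumes}

We recall the standard facts about leaves and partitions. They hold for $C^1$ diffeomorphisms and involve no distortion estimate.

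\begin{proposition}\label{prop:C1}
\leavevmode
\begin{enumerate}
\item[(i)] For $\mu$-almost every $x$, the leaf $W^k(x)$ is an injectively immersed $k$-dimensional $C^1$ manifold, $T_xW^k(x)=F(x)$, and $f$ maps $W^k(x)$ diffeomorphically onto $W^k(fx)$.
\item[(ii)] There is an increasing measurable partition $\xi$ subordinate to $W^k$ such that the restriction $m_x$ of the leafwise volume to $\xi(x)$ is, for almost every $x$, a finite Borel measure on $M$ depending measurably on $x$.
\end{enumerate}
\end{proposition}

Item (i) is the stable manifold theorem \cite[Proposition~8.9]{ABC}, applied to $f^{-1}$. Item (ii) is the partition of Ledrappier and Strelcyn \cite[Section~3]{LS}; for the $C^1$ dominated setting see \cite[Section~2]{WWZ}, \cite[Section~3.1]{GTY} and \cite{Tong}. Finiteness and measurability of $m_x$ come with the construction. Indeed, $\xi=\bigvee_{n\geqslant0}f^n\hat\xi$, where $\hat\xi$ consists of a measurable family of disjoint local unstable discs, whose union has positive measure, and the complement of that union. Thus almost every atom lies in an iterate of one of these discs.

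Fix this partition, and write $\xi_n=f^{-n}\xi$, so that $\xi_n(x)=f^{-n}(\xi(f^nx))$. For almost every $x$, the atoms $\xi_n(x)$ decrease with $n$, and every Borel set $Y\subset\xi_n(x)$ satisfies the change of variables formula
\begin{equation}\label{eq:cov}
 m_{f^nx}(f^nY)=\int_Y\bigl|\det(Df^n|_{T_yW^k(x)})\bigr|\,dm_x(y).
\end{equation}
Fix $\theta\in(e^{-\lambda_k},1)$, and let $B(x,r)$ denote the closed ball in $M$.

\begin{corollary}\label{cor:volume}
There are constants $c,\ell>0$ and a set $G$ with $\mu(G)>0$ such that, for almost every $x$ and every $n\geqslant0$ with $f^nx\in G$,
\[
 m_x\bigl(\xi_n(x)\cap B(x,\ell\theta^n)\bigr)\geqslant\frac{c}{J_n(x)}.
\]
\end{corollary}

\begin{proof}
For integers $\ell\geqslant1$, let
\[
 V_\ell(z)=\{y\in\xi(z):\ d(f^{-j}z,f^{-j}y)\leqslant\ell\theta^j\text{ for all }j\geqslant0\}.
\]
The inequalities define a closed subset of $M\times M$, so $m_z(V_\ell(z))$ is measurable in $z$. By \eqref{eq:W}, for almost every $z$ the sets $V_\ell(z)$ increase to $\xi(z)$, which has positive volume. Hence we can fix $\ell$ such that
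\[
 G=\{z:\ m_z(V_\ell(z))\geqslant1/\ell\}
\]
has positive measure.

Suppose that $f^nx\in G$, and put $Y=f^{-n}V_\ell(f^nx)$. Every $y\in Y$ satisfies $d(f^ix,f^iy)\leqslant\ell\theta^{n-i}$ for $0\leqslant i\leqslant n$. In particular, $Y\subset\xi_n(x)\cap B(x,\ell\theta^n)$. By Proposition~\ref{prop:gronwall}, we have $\|A_n(y)\|\leqslant C_2J_n(x)$ on $Y$, where
\[
 C_2=C_0\exp\Bigl(C_1\sum_{j\geqslant1}\omega(\ell\theta^j)\Bigr)
\]
is finite by \eqref{eq:sum}. Now \eqref{eq:cov} and \eqref{eq:plane} give
\[
 1/\ell\leqslant m_{f^nx}(f^nY)\leqslant C_2\,J_n(x)\,m_x(Y).
\]
Take $c=1/(\ell C_2)$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

What remains is measure theory. We write $S_n\psi=\sum_{i=0}^{n-1}\psi\circ f^i$, and we let $\mu_x$ be the conditional measure of $\mu$ on $\xi(x)$. Both $\mu_x$ and $m_x$ depend only on the atom $\xi(x)$.

A leaf contains at most countably many disjoint sets with nonempty interior. So if one subordinate partition refines another, almost every atom of the coarser one is, up to a conditionally null set, a countable union of atoms of the finer one. The conditional measures of the finer partition are then normalized restrictions of those of the coarser. Passing to common refinements, we see that (b) does not depend on the subordinate partition. It says that $\mu_x\ll m_x$ for almost every $x$.

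The same observation applies to $\xi_1$ and $\xi$. It shows that the information function
\[
 I(x)=-\log\mu_x(\xi_1(x))\geqslant0
\]
is finite almost everywhere, and that the conditional measure on $\xi_1(x)$ is $e^{I(x)}\mu_x|_{\xi_1(x)}$. By invariance of $\mu$, this conditional measure is also $(f^{-1})_*\mu_{fx}$. Thus, for almost every $x$,
\begin{equation}\label{eq:cond}
 \mu_x(Y)=e^{-I(x)}\mu_{fx}(fY)\qquad\text{for all Borel }Y\subset\xi_1(x).
\end{equation}
Taking $Y=\xi_n(x)$ and iterating gives
\begin{equation}\label{eq:atom}
 \mu_x(\xi_n(x))=e^{-S_nI(x)}.
\end{equation}
Finally, the definition of partial entropy and Oseledets' theorem give
\begin{equation}\label{eq:means}
 \int I\,d\mu=H_\mu(f^{-1}\xi\mid\xi)=h^k_\mu(f),\qquad
 \int\log J\,d\mu=\sum_{i=1}^k\lambda_i.
\end{equation}

We need two known lemmas on Birkhoff sums. The first is a form of \cite[Proposition~2.2]{LS}.

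\begin{lemma}\label{lem:cob}
Let $\psi\in L^1(\mu)$, and let $u$ be measurable and finite almost everywhere. If $w=\psi+u\circ f-u$ is nonnegative almost everywhere, then $\int w\,d\mu=\int\psi\,d\mu$.
\end{lemma}

\begin{proof}
By the ergodic theorem, $S_nw/n\to\int w\,d\mu\in[0,\infty]$ and $S_n\psi/n\to\int\psi\,d\mu$ almost everywhere. The difference of the two averages is $(u\circ f^n-u)/n$. It tends to $0$ in measure, because $u\circ f^n$ has the same distribution as $u$.
\end{proof}

\begin{lemma}\label{lem:rec}
Let $\psi\in L^1(\mu)$ have mean zero, and let $\mu(G)>0$. For almost every $x$, the sums $S_n\psi(x)$ are bounded above along some infinite set of times $n\geqslant0$ with $f^nx\in G$.
\end{lemma}

\begin{proof}
Almost every forward orbit visits $G$ infinitely often. Define
\[
 u_n(x)=\inf\{S_j\psi(x):\ j\geqslant n,\ f^jx\in G\}\in[-\infty,\infty).
\]
This sequence is non-decreasing, and $u_{n+1}=\psi+u_n\circ f$. The conclusion fails exactly on the invariant set where $u_n\to+\infty$. Suppose that this set has positive measure, hence full measure. Then $u_0$ is finite almost everywhere, being the infimum of a real sequence that tends to $+\infty$. The function
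\[
 w=u_1-u_0=\psi+u_0\circ f-u_0
\]
is nonnegative, so it vanishes almost everywhere by Lemma~\ref{lem:cob}. Therefore $u_n-u_0=S_nw=0$ for all $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:main}]
(a)$\Rightarrow$(b). By \eqref{eq:means}, the function $\psi=\log J-I$ is integrable and has mean zero. By \eqref{eq:atom},
\[
 \mu_x(\xi_n(x))=\frac{e^{S_n\psi(x)}}{J_n(x)}.
\]
Apply Lemma~\ref{lem:rec} to $\psi$ and to the set $G$ of Corollary~\ref{cor:volume}. For almost every $x$, we obtain an integer $L\geqslant1$ such that, for infinitely many $n$,
\begin{equation}\label{eq:key}
 0<\mu_x(\xi_n(x))\leqslant L\,m_x\bigl(\xi_n(x)\cap B(x,\ell\theta^n)\bigr).
\end{equation}
Let $X_L$ be the set of points $x$ at which the atoms $\xi_n(x)$ decrease and \eqref{eq:key} holds infinitely often with the constant $L$. For almost every $z$, the set $\bigcup_LX_L$ has full $\mu_z$-measure. Fix such a $z$ and a Borel set $Z\subset\xi(z)$ with $m_z(Z)=0$. It suffices to show that $\mu_z(Z\cap X_L)=0$ for each $L$.

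Let $U\supset Z$ be open in $M$, and let $x\in Z\cap X_L$. The ball $B(x,\ell\theta^n)$ lies in $U$ for large $n$. So by \eqref{eq:key} there is a least $n=n(x)\geqslant0$ for which the atom $Q=\xi_n(x)$ satisfies
\[
 0<\mu_z(Q)\leqslant L\,m_z(Q\cap U).
\]
Call this atom $Q_x$. Two such atoms are equal or disjoint. Indeed, if $Q_x$ meets $Q_y$ and $n(x)\leqslant n(y)$, then $\xi_{n(x)}(y)=Q_x$, and minimality gives $n(y)=n(x)$. Since these atoms have positive $\mu_z$-measure, there are at most countably many of them. Summing over the distinct ones,
\[
 \mu_z(Z\cap X_L)\leqslant\sum_Q\mu_z(Q)\leqslant L\sum_Qm_z(Q\cap U)\leqslant L\,m_z(U).
\]
The finite Borel measure $m_z$ is outer regular, so $m_z(U)$ can be made arbitrarily small. Hence $\mu_z\ll m_z$.

\smallskip
(b)$\Rightarrow$(a). Choose a refining sequence of finite partitions $\mathcal P_j$ that generates the Borel $\sigma$-algebra of $M$, and set
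\[
 \rho(y)=\limsup_{j\to\infty}\frac{\mu_y(\mathcal P_j(y))}{m_y(\mathcal P_j(y))},
\]
with $0/0=0$. This function is measurable. By the martingale convergence theorem, its restriction to almost every atom $\xi(x)$ is a version of $d\mu_x/dm_x$. In particular, $0<\rho<\infty$ holds $\mu$-almost everywhere.

By \eqref{eq:cond} and \eqref{eq:cov}, for almost every $x$ and all Borel $Y\subset\xi_1(x)$,
\[
 \int_Y\rho\,dm_x=\int_Ye^{-I(x)}\rho(fy)\,\bigl|\det(Df|_{T_yW^k(x)})\bigr|\,dm_x(y).
\]
The integrands therefore agree $m_x$-almost everywhere on $\xi_1(x)$, and hence $\mu_x$-almost everywhere there. For $\mu_x$-almost every $y\in\xi_1(x)$, we also have $I(y)=I(x)$ and $T_yW^k(x)=F(y)$. Taking logarithms gives
\[
 I=\log J+\log\rho\circ f-\log\rho\qquad\mu\text{-almost everywhere}.
\]
Since $I\geqslant0$, Lemma~\ref{lem:cob} yields $\int I\,d\mu=\int\log J\,d\mu$. By \eqref{eq:means}, this is (a).
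\end{proof}

\begin{remark}
The longer argument of \cite{Dini} also yields Dini regularity of the local leaves and a product formula for the densities. These are not part of Main Theorem~\ref{thm:main}, and we do not reprove them.
\end{remark}

\end{document}
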